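# Partial indices by rounding slopes: a short proof of the Ehrhardt–Spitkovsky theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrhardt and Spitkovsky determined the partial indices of a piecewise constant $3\times3$ matrix function with three jumps. Their answer has fourteen cases, and their proof classifies the monodromy of triangular and block triangular differential systems. We show that the answer is a single formula. The largest and smallest indices are obtained by rounding the extreme slopes of the monodromy representation, unless the representation comes from a scalar Fuchsian equation with the prescribed exponents. The formula follows from one estimate and its equality case, which we prove by counting degrees of polynomials. The same argument covers $2\times2$ matrix functions with three or four jumps.

## 1. Setting and results

### 1.1 Data and indices

Let $n\ge2$ and $m\ge3$. Let $a_1,\dots,a_m$ be distinct points, in this order, on a smooth positively oriented Jordan curve $\Gamma\subset\mathbb C$ with interior $\Omega_+$. The fundamental group of $S=\mathbb C\setminus\{a_1,\dots,a_m\}$ is generated by loops $\gamma_k$ that run inside $\Omega_+$ to a point near $a_k$, circle $a_k$ once positively, and return.

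A multivalued holomorphic function on $S$ is specified by a branch on $\Omega_+$, and conditions at $a_k$ refer to that branch. If the branch extends holomorphically across every $a_k$, then it is fixed by every $\gamma_k$, so the function is entire.

*Admissible data* are $n\times n$ matrices $M_1,\dots,M_m$ and $E_1,\dots,E_m$ such that

- $M_1\cdots M_m=I$;
- $M_k$ is similar to $e^{-2\pi iE_k}$;
- $E_k$ is *non-resonant*: no two of its eigenvalues differ by a nonzero integer.

Only the similarity class of $E_k$ matters, so we normalize $M_k=e^{-2\pi iE_k}$. Then $E_k$ is a polynomial in $M_k$, because $e^{-2\pi iz}$ is injective near the spectrum of $E_k$.

A *standard matrix* is a multivalued holomorphic function $Y:S\to GL_n(\mathbb C)$ with

$$
Y=Z_k(z)\,(z-a_k)^{E_k}\ \text{ near }a_k,\qquad Y=z^{K}Z_\infty(z)\ \text{ near }\infty. \tag{1}
$$

Here $Z_k$ and $Z_\infty$ are holomorphic and invertible at $a_k$ and $\infty$ respectively, and $K=\operatorname{diag}(\kappa_1,\dots,\kappa_n)$ with integers $\kappa_1\ge\dots\ge\kappa_n$, the *indices*. Continuation along $\gamma_k$ turns $Y$ into $YM_k^{-1}$. As in [ES], we express this by saying that $Y$ has *monodromy* $(M_k)$.

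Standard matrices exist, and their indices depend only on the data. For the data of a piecewise constant matrix function, the indices are its partial indices. These known facts are proved in Section 4.

### 1.2 The formula

Call $W\subset V=\mathbb C^n$ *invariant* if it is invariant under all $M_k$, and hence under all $E_k$. Put

$$
\deg W=\sum_k\operatorname{tr}(E_k|_W),\qquad \deg(V/W)=\deg V-\deg W.
$$

These are integers, since $\prod_k\det(M_k|_W)=1$. The *slope* of a nonzero space is its degree divided by its dimension. With $W$ ranging over invariant subspaces, set

$$
\kappa=\deg V,\qquad \mu=\frac\kappa n,\qquad
\mu_+=\max_{W\ne0}\operatorname{slope}(W),\qquad
\mu_-=\min_{W\ne V}\operatorname{slope}(V/W),
$$

and let

$$
\delta=\frac{(n-1)(m-2)}2 .
$$

The data are *stable* if $\operatorname{slope}(W)<\mu$ for all invariant $W\ne0,V$. In that case $\mu_+=\mu_-=\mu$.

The data are *scalar* if $c=\mu-\delta$ is an integer and $(M_k)$ is the monodromy of a basis of solutions of a scalar linear differential equation of order $n$ with the following properties:

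- its only singularities on the Riemann sphere are Fuchsian singularities at $a_1,\dots,a_m$;
- its exponents there are the eigenvalues of $E_1,\dots,E_{m-1},E_m-cI$.

**Theorem 1.** *For all admissible data, $\kappa_1+\dots+\kappa_n=\kappa$ and*

$$
\mu_+\le\kappa_1\le\mu_++\delta,\qquad \mu_--\delta\le\kappa_n\le\mu_- .
$$

*If the data are not scalar, both inequalities involving $\delta$ are strict. If the data are scalar, they are stable and $\kappa_j=\mu+\delta-(j-1)(m-2)$ for all $j$.*

**Theorem 2.** *Let $(n,m)$ be $(2,3)$, $(2,4)$ or $(3,3)$. If the data are not scalar, and in particular if they are not stable, then*

$$
\boxed{\ \kappa_1=\lceil\mu_+\rceil,\qquad \kappa_n=\lfloor\mu_-\rfloor.\ }
$$

*If they are scalar, then $\kappa_1=\mu+\delta$ and $\kappa_n=\mu-\delta$. For $n=3$ the remaining index is $\kappa_2=\kappa-\kappa_1-\kappa_3$.*

*Proof of Theorem 2 from Theorem 1.* Here $\delta\le1$. For non-scalar data, the integer $\kappa_1$ therefore lies in $[\mu_+,\mu_++1)$ and the integer $\kappa_n$ lies in $(\mu_--1,\mu_-]$. The other assertions are contained in Theorem 1. ∎

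Theorem 2 contains the main theorem of [ES] (Theorem 7.8, for $n=m=3$), including its criterion (c\*). It also contains the answer for $n=2$, $m=4$ (Corollary 6.5). Section 3 evaluates the formula in each case listed there.

### 1.3 Earlier work and what is new

Spitkovsky and Tashbaev [ST] settled $(n,m)=(2,3)$ for the factorization problem. Ehrhardt and Spitkovsky [ES] settled $(2,4)$ and $(3,3)$, and theirs is the only proof of the full statement that I know. It parametrizes reducible monodromy up to equivalence and does the same for triangular and block triangular systems. It then matches the two by constructions and dimension counts (Theorems 6.2, 7.2, 7.5 and 7.7 of [ES]). The criterion (c\*) is obtained by a sequence of gauge transformations (Theorem 5.4).

More recently, Yépez [Y] treated $(3,3)$ for the principal branch of the logarithm, using sheaf cohomology and a graded derivation. His main theorems leave two alternatives in several reducible cases and do not contain (c\*).

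The tools used below have known sources.

- The degree bound (2) appears in [ES, Theorem 4.3].
- The inequality $\kappa_j-\kappa_{j+1}\le m-2$ is credited in [ES] to Bolibruch for irreducible monodromy. Gantz and Steer [GS] proved it for semistable connections.
- Bounding the slopes of a bundle by those of invariant subsheaves is an argument of Simpson [Si, Lemma 3.3].
- Scalar equations (opers) are known to give the extremal bundles among semistable connections. See Joshi and Pauly [JP], and Wakabayashi [W] for a logarithmic version in positive characteristic.
- The Wronskian count is the one behind Fuchs' relation.

What is new, to my knowledge, is the formula of Theorem 2 and the resulting proof of the Ehrhardt–Spitkovsky theorem. Once the estimate is stated sharply in terms of $\mu_\pm$, for arbitrary data, integrality alone determines the indices. Reducible and irreducible data are treated together. The proof needs no classification of representations or systems, no construction of triangular systems, and no cohomology.

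No result of [ES] is assumed. Section 2 uses only linear algebra and elementary facts about holomorphic functions and linear differential equations. As in [ES], we do not give an explicit test for whether given stable data are scalar.

## 2. Proof of Theorem 1

Fix a standard matrix $Y$. Write

$$
s_r=\kappa_1+\dots+\kappa_r,\qquad h(z)=\prod_k(z-a_k),\qquad \theta=h\,\frac{d}{dz}.
$$

Call a multivalued holomorphic matrix $F$ with $n$ columns *adapted* if $F(z)(z-a_k)^{-E_k}$ is holomorphic at $a_k$ for every $k$. Any set of rows of $Y$ is adapted.

**Lemma 3.** *Let $W$ be invariant of dimension $r\ge1$, and let the columns of the $n\times r$ matrix $B$ be a basis of $W$.*

(a) *If $F$ is an adapted $r\times n$ matrix, and $\det(FB)$ is not identically zero and is $O(z^s)$ at infinity, then $\deg W\le s$.*

(b) *We have $\deg W\le s_r$, with equality if the last $n-r$ rows of $YB$ vanish identically.*

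*Proof.* Write $E_kB=BE_k^W$, and $F=H_k(z)(z-a_k)^{E_k}$ near $a_k$. Then $FB=H_kB\,(z-a_k)^{E_k^W}$. Hence

$$
\varphi(z)=\det(FB)\prod_k(z-a_k)^{-\operatorname{tr}E_k^W}
$$

equals $\det(H_kB)$ times a nonvanishing holomorphic function near $a_k$. So $\varphi$ is entire. In (a) it is nonzero and $O(z^{s-\deg W})$, and Liouville's theorem gives $s\ge\deg W$.

For (b), the matrix $YB$ has rank $r$, so some $r$ rows of $Y$ form a matrix $F$ with $\det(FB)\not\equiv0$. By (1) this determinant is $O(z^{s_r})$, and (a) applies.

Suppose that the last $n-r$ rows of $YB$ vanish, and let $F$ consist of the first $r$ rows of $Y$. The matrices $YB$, $Z_kB$ and $Z_\infty B$ have rank $r$ at every point, so their top $r\times r$ blocks are invertible. Thus $\varphi$ has no zeros in $\mathbb C$ and is a polynomial of degree exactly $s_r-\deg W$. This degree must be $0$. ∎

### Step 1. The inequalities

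Lemma 3(b) with $W=V$ gives $s_n=\kappa$. For invariant $W$ of dimension $r$ it gives

$$
\operatorname{slope}(W)\le\frac{s_r}r\le\kappa_1\quad(r>0),\qquad
\operatorname{slope}(V/W)\ge\frac{s_n-s_r}{n-r}\ge\kappa_n\quad(r<n).
$$

So $\mu_+\le\kappa_1$ and $\kappa_n\le\mu_-$.

Let $A=(\theta Y)Y^{-1}$. By (1), $A$ is holomorphic at each $a_k$, hence entire. Near infinity,

$$
A=h\left(K/z+z^KZ_\infty'Z_\infty^{-1}z^{-K}\right),\qquad Z_\infty'=O(z^{-2}).
$$

So $A$ is a polynomial matrix, and

$$
\deg A_{ij}\le m-2+\kappa_i-\kappa_j\qquad(i\ne j), \tag{2}
$$

where a negative bound means $A_{ij}=0$.

Call $r\in\{0,\dots,n\}$ a *break* if $A_{ij}=0$ whenever $i>r\ge j$. Both $0$ and $n$ are breaks. We need two observations.

*If $r$ is not a break, then $\kappa_r-\kappa_{r+1}\le m-2$.* Indeed, some $A_{ij}$ with $i>r\ge j$ is nonzero, and (2) gives $\kappa_r-\kappa_{r+1}\le\kappa_j-\kappa_i\le m-2$.

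*If $r$ is a break, there is an invariant subspace of dimension $r$ and degree $s_r$.* Let $W$ be the space of $v\in V$ for which the last $n-r$ entries of $Yv$ vanish identically. This condition is preserved by analytic continuation, so $W$ is invariant. Since $\theta(Yv)=AYv$ and $r$ is a break, these entries satisfy a linear system of their own. They therefore vanish identically once they vanish at one point of $\Omega_+$. Hence $\dim W=r$, and $\deg W=s_r$ by Lemma 3(b).

Now let $r$ be the smallest positive break, and let $n-t$ be the largest break less than $n$. The two observations give

$$
\begin{aligned}
\mu_+&\ \ge\ \frac{\kappa_1+\dots+\kappa_r}{r}\ \ge\ \kappa_1-\frac{(r-1)(m-2)}2\ \ge\ \kappa_1-\delta,\\[2pt]
\mu_-&\ \le\ \frac{\kappa_{n-t+1}+\dots+\kappa_n}{t}\ \le\ \kappa_n+\frac{(t-1)(m-2)}2\ \le\ \kappa_n+\delta .
\end{aligned}
$$

This proves the inequalities. Since $m>2$, either of the equalities $\kappa_1=\mu_++\delta$ and $\kappa_n=\mu_--\delta$ forces the following condition:

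$$
\text{for } 0<j<n,\quad j\text{ is not a break and }\ \kappa_j-\kappa_{j+1}=m-2. \tag{$*$}
$$

### Notation for the equality case

If $(*)$ holds, then $c=\mu-\delta$ equals $\kappa_n$ and so is an integer. For scalar data, $c$ is an integer by definition. In either case, replace $E_m$ by $E_m-cI$ and $Y$ by $(z-a_m)^{-c}Y$. This lowers all indices and slopes by $c$, and does not affect $(*)$, stability, or being scalar. So in Steps 2 and 3 we assume $c=0$, that is, $\mu=\delta$.

The operators $h^j(d/dz)^j$ and $\theta^j$ are related by a unitriangular substitution with polynomial coefficients. Hence the equations that are nonsingular on $S$ and Fuchsian at the points $a_k$ are exactly those of the form

$$
\theta^nu=q_{n-1}\theta^{n-1}u+\dots+q_0u,\qquad q_j\text{ entire}. \tag{3}
$$

For a row $y$ of $r$ functions, let $J(y)$ be the $r\times r$ matrix with rows $\theta^{r-1}y,\dots,\theta y,y$. If $y$ is a basis of solutions of (3), then $\theta J(y)=QJ(y)$, where $Q$ is the companion matrix of (3).

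The leading term of $\theta(z-a_k)^\rho$ is $h'(a_k)\rho\,(z-a_k)^\rho$. So the indicial equation at $a_k$ is $\det\big(h'(a_k)\rho I-Q(a_k)\big)=0$. In other words, the exponents at $a_k$ are the eigenvalues of the residue of $Q/h=J(y)'J(y)^{-1}$.

Finally, in the coordinate $\xi=1/z$ we have $\theta=-z^{-2}h\,d/d\xi$. Therefore

$$
\det J(y)=\pm\,(h/z^2)^{r(r-1)/2}\;\mathrm{Wr}_\xi(y), \tag{4}
$$

where $\mathrm{Wr}_\xi$ is the Wronskian with respect to $\xi$.

### Step 2. Condition $(*)$ implies that the data are scalar

By (2) and $(*)$, we have $A_{ij}=0$ for $i\ge j+2$, and $A_{j+1,j}$ is a constant. This constant is nonzero because $j$ is not a break.

Let $Y_1,\dots,Y_n$ be the rows of $Y$, and put $y=Y_n$. From $\theta Y=AY$ we get, by induction on $j<n$,

$$
\theta^jy=c_jY_{n-j}+\big(\text{a polynomial combination of }Y_{n-j+1},\dots,Y_n\big),\qquad c_j\in\mathbb C\setminus\{0\}.
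$$

So $J=J(y)$ equals $UY$, where $U$ is a polynomial matrix with constant nonzero determinant. Then $(\theta J)J^{-1}=(\theta U+UA)U^{-1}$ is a polynomial matrix. Its first row gives an equation (3) for which $y$ is a basis of solutions, and $y$ has monodromy $(M_k)$.

Near $a_k$ we have $J=UZ_k\,(z-a_k)^{E_k}$, so the residue of $J'J^{-1}$ is similar to $E_k$. The exponents are therefore the required ones.

At infinity, $y$ is holomorphic because $\kappa_n=0$. Also $\det J$ is a nonzero constant times $\det Y$, so it has a pole of order exactly $\kappa=(m-2)n(n-1)/2$. By (4), $\mathrm{Wr}_\xi(y)\ne0$ at $\xi=0$. Hence infinity is an ordinary point of the equation, and the data are scalar.

### Step 3. Scalar data are stable and have the stated indices

Let $y$ be a basis of solutions of the given equation, with monodromy $(M_k)$, and let $J=J(y)$.

*The matrix $J$ is adapted.* Put $x=z-a_k$. Then $xJ'=R(x)J$, where $R=xQ/h$ is holomorphic at $0$ and $R(0)$ has the same eigenvalues as $E_k$. The matrix $Z=Jx^{-E_k}$ is single-valued near $x=0$ and satisfies

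$$
xZ'=RZ-ZE_k .
$$

By Gronwall's inequality along rays, $Z$ grows at most like a power of $1/|x|$. So $Z=Tx^l+O(x^{l+1})$ with $l\in\mathbb Z$ and $T\ne0$. Comparing leading terms gives $R(0)T=T(E_k+lI)$, so $R(0)$ and $E_k+lI$ have a common eigenvalue. Non-resonance forces $l=0$, and $Z$ is holomorphic.

*The data are stable.* Let $W$ be invariant of dimension $r$, where $0<r<n$, and let $B$ be a basis matrix of $W$. If $F$ consists of the last $r$ rows of $J$, then $FB=J(yB)$. The entries of $yB$ are linearly independent and holomorphic at infinity. By (4), $\det(FB)$ is not identically zero and is $O(z^{(m-2)r(r-1)/2})$. Lemma 3(a) gives

$$
\operatorname{slope}(W)\le\frac{(m-2)(r-1)}2<\delta=\mu .
$$

So the data are stable, and $\mu_-=\mu=\delta$.

*The indices.* Since $y$ is adapted, the nonzero row $yY^{-1}$ is entire. Near infinity it equals $yZ_\infty^{-1}z^{-K}=O(z^{-\kappa_n})$. Liouville's theorem gives $\kappa_n\le0=\mu_--\delta$. By Step 1, equality holds, and so does $(*)$. Hence $\kappa_j=(n-j)(m-2)$, which is the stated formula when $\mu=\delta$.

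This completes the proof of Theorem 1. ∎

## 3. The Ehrhardt–Spitkovsky list

This section translates Theorem 2 into the notation of [ES]. Here "line" and "plane" mean invariant subspaces of dimensions one and two. Let $\alpha$ be the largest degree of a line, with $\alpha=-\infty$ if there is none. For an integer $N$, write $\langle N\rangle$ for the pair $\lceil N/2\rceil,\lfloor N/2\rfloor$.

### 3.1 The case $n=m=3$

Let $\beta$ be the smallest degree of a quotient of $V$ by a plane, with $\beta=+\infty$ if there is no plane. Then

$$
\mu_+=\max\Big\{\alpha,\frac{\kappa-\beta}2,\frac\kappa3\Big\},\qquad
\mu_-=\min\Big\{\beta,\frac{\kappa-\alpha}2,\frac\kappa3\Big\}.
$$

**Corollary 4.** *Let $n=m=3$.*

**(I)** *If $\alpha,\beta$ are finite and $\alpha\ge\kappa-\alpha-\beta\ge\beta$, the indices are $(\alpha,\ \kappa-\alpha-\beta,\ \beta)$.*

**(II)** *If $2\min(\alpha,\beta)\ge\kappa-\alpha$, the indices are $(\alpha,\langle\kappa-\alpha\rangle)$.*

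**(III)** *If $2\max(\alpha,\beta)\le\kappa-\beta$, the indices are $(\langle\kappa-\beta\rangle,\beta)$.*

**(IV)** *If $3\alpha<\kappa<3\beta$, the indices are as follows.*

- *For $\kappa\equiv1\pmod 3$ they are $\big(\frac{\kappa+2}3,\frac{\kappa-1}3,\frac{\kappa-1}3\big)$.*
- *For $\kappa\equiv-1\pmod 3$ they are $\big(\frac{\kappa+1}3,\frac{\kappa+1}3,\frac{\kappa-2}3\big)$.*
- *For $\kappa\equiv0\pmod 3$ they are $\big(\frac\kappa3+1,\frac\kappa3,\frac\kappa3-1\big)$ if $(M_k)$ is the monodromy of a third order Fuchsian equation with singular points $a_1,a_2,a_3$ whose exponents are the eigenvalues of $E_1$, $E_2$ and $E_3+(1-\frac\kappa3)I$. Otherwise they are $\big(\frac\kappa3,\frac\kappa3,\frac\kappa3\big)$.*

*Proof.* In the four regions, $(\mu_+,\mu_-)$ equals respectively

$$
(\alpha,\beta),\qquad \Big(\alpha,\frac{\kappa-\alpha}2\Big),\qquad \Big(\frac{\kappa-\beta}2,\beta\Big),\qquad \Big(\frac\kappa3,\frac\kappa3\Big).
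$$

Stability is exactly the condition in (IV), and it fails in (I)–(III). Apply Theorem 2. ∎

The four regions cover all data. Indeed, suppose that $3\alpha\ge\kappa$ and (II) fails. Then $2\beta<\kappa-\alpha$, so $3\beta<\kappa$. If (III) also fails, then $2\alpha>\kappa-\beta$, and (I) holds. The case $3\beta\le\kappa$ is symmetric.

The statement in [ES] uses the following nine reducibility types.

| Type | Structure of $V$ | $\alpha$ | $\beta$ |
|---|---|---|---|
| A | no line and no plane | $-\infty$ | $+\infty$ |
| B-1 | no plane; one line, of degree $\nu$ | $\nu$ | $+\infty$ |
| B-2 | no line; one plane, with quotient of degree $\nu$ | $-\infty$ | $\nu$ |
| B-3 | direct sum of a line of degree $\nu$ and an irreducible plane | $\nu$ | $\nu$ |
| C | one line $L$ and one plane $P\supset L$; the degrees of $L$, $P/L$, $V/P$ are $n_1,n_2,n_3$ | $n_1$ | $n_3$ |
| C-1 | one plane $P$, a sum of lines of degrees $n_1\ge n_2$; $\deg(V/P)=n_3$ | $n_1$ | $n_3$ |
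| C-2 | one line $L$, of degree $n_1$; $V/L$ is a sum of lines of degrees $n_2\ge n_3$ | $n_1$ | $n_3$ |
| C-3 | direct sum of a line of degree $\nu_\#$ and a plane $P$ containing just one line $L$; $\deg L=\nu_1$, $\deg(P/L)=\nu_2$ | $\max(\nu_1,\nu_\#)$ | $\min(\nu_2,\nu_\#)$ |
| D | sum of lines of degrees $n_1\ge n_2\ge n_3$ | $n_1$ | $n_3$ |

To check the table, note that two lines span a plane and two planes meet in a line. If there is at most one line or at most one plane, this gives the first seven types. It also shows that all lines lie in $P$ in type C-1, and that all planes contain $L$ in type C-2. If there are at least two of each, then some line is complementary to a plane that contains a line, which gives C-3 or D.

For the last two columns, note that isomorphic subquotients have equal degrees, since $E_k$ is a polynomial in $M_k$. A line in a direct sum is isomorphic to a line in one of the summands, and the same holds for one-dimensional quotients.

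Put $N=\kappa-\nu$. Substituting $\alpha$ and $\beta$ into Corollary 4 gives the fourteen cases of [ES, Theorem 7.8].

| Case | Hypothesis | Region | Indices |
|---|---|---|---|
| 1 | B-1 or B-3, $2\nu\ge N$ | II | $(\nu,\langle N\rangle)$ |
| 2 | B-2 or B-3, $2\nu\le N$ | III | $(\langle N\rangle,\nu)$ |
| 3 | C, C-1, C-2 or D, $n_1\ge n_2\ge n_3$ | I | $(n_1,n_2,n_3)$ |
| 4 | C-3, $\nu_1\ge\nu_2$ | I | $\nu_1,\nu_2,\nu_\#$ in decreasing order |
| 5 | C or C-1, $n_2<n_3$, $2n_1\ge n_2+n_3$ | II | $(n_1,\langle n_2+n_3\rangle)$ |
| 6 | C or C-2, $n_1<n_2$, $n_1+n_2\ge2n_3$ | III | $(\langle n_1+n_2\rangle,n_3)$ |
| 7 | C-3, $\nu_1<\nu_2$, $2\nu_\#\ge\nu_1+\nu_2$ | II | $(\nu_\#,\langle\nu_1+\nu_2\rangle)$ |
| 8 | C-3, $\nu_1<\nu_2$, $2\nu_\#\le\nu_1+\nu_2$ | III | $(\langle\nu_1+\nu_2\rangle,\nu_\#)$ |
| 9 | A | IV | as in (IV) |
| 10 | B-1, $2\nu<N$ | IV | as in (IV) |
| 11 | B-2, $2\nu>N$ | IV | as in (IV) |
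| 12 | C, $2n_1<n_2+n_3$, $n_1+n_2<2n_3$ | IV | as in (IV) |
| 13 | C-1, $2n_1<n_2+n_3$ | IV | as in (IV) |
| 14 | C-2, $n_1+n_2<2n_3$ | IV | as in (IV) |

In case 7 we have $\alpha=\nu_\#$, and in case 8 we have $\beta=\nu_\#$. In case 13, $n_2\le n_1<\kappa/3$ forces $n_3>\kappa/3$, and case 14 is symmetric. Part (IV) consists of the assertions (a), (b), (c) and (c\*) of [ES]. This proves their Theorem 7.8 in full.

### 3.2 The cases $n=2$, $m=3,4$

Here $\mu_+=\max(\alpha,\kappa/2)$, and the data are stable exactly when $2\alpha<\kappa$. Theorem 2 reads as follows.

- If $2\alpha\ge\kappa$, the indices are $(\alpha,\kappa-\alpha)$.
- If $2\alpha<\kappa$, the indices are $\langle\kappa\rangle$, unless $m=4$ and the data are scalar. In that case $\kappa$ is even and the indices are $(\kappa/2+1,\kappa/2-1)$.

These are the statements of [ES, Corollaries 6.3–6.5] for $m=3,4$.

## 4. Background: standard matrices and factorization

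The arguments in this section are standard and are included for completeness.

**Agreement with [ES].** The "systems of standard form" of [ES, Definition 3.1] are the systems with coefficient matrix $Y'Y^{-1}$, where $Y$ is a standard matrix. That definition prescribes the monodromy separately and allows the local form $Z_k(z)(z-a_k)^{E_k}C$ with a constant invertible matrix $C$. For a fundamental solution with monodromy exactly $(M_k)$, the matrix $C$ commutes with $M_k$. It therefore commutes with $E_k$ and can be absorbed into $Z_k$.

**Existence, and uniqueness of the indices.** We use the Birkhoff–Grothendieck theorem [G]: a holomorphic vector bundle on the Riemann sphere has a holomorphic frame $f$ over $\mathbb C$ such that $fz^K$ is a frame at infinity, where $K$ is diagonal with non-increasing integer entries, and $K$ is determined by the bundle.

Since $M_1\cdots M_m=I$, there is a flat bundle on $S\cup\{\infty\}$ with a multivalued flat frame $e$ that becomes $eM_k^{-1}$ along $\gamma_k$. Following Deligne [D], extend it over $a_k$ by declaring the single-valued frame $e\,(z-a_k)^{-E_k}$ to be a holomorphic frame there. Under the relation $e=fY$, conditions (1) say precisely that $f$ is a frame over $\mathbb C$ and that $fz^K$ is a frame at infinity. So $Y$ exists and $K$ is unique.

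**Factorization** (as in [ES, Theorem 3.2]). Assume that $0\in\Omega_+$, $1<p<\infty$ and $1/p+1/q=1$. Let $G$ take the invertible constant value $G_k$ on the arc from $a_k$ to $a_{k+1}$, with subscripts modulo $m$. Put $M_k=G_{k-1}G_k^{-1}$.

We recall two classical facts from [LS]. First, $G$ has a $\Phi$-factorization in $L^p(\Gamma)$ exactly when each $M_k$ equals $e^{-2\pi iE_k}$ for some $E_k$ with spectrum in the strip $-1/q<\operatorname{Re}\lambda<1/p$. Second, in that case every factorization of $G$ in $L^p(\Gamma)$ is a $\Phi$-factorization, and all have the same partial indices.

Such $E_k$ are non-resonant. Let $Y$ be a standard matrix for these data, and let $Y_+$ be its branch on $\Omega_+$. Let $Y^{(k)}$ be the continuation of $Y_+$ to the exterior of $\Gamma$ across the $k$-th arc. The monodromy along $\gamma_k$ gives $Y^{(k-1)}=Y^{(k)}M_k^{-1}$, so $Y_-=Y^{(k)}G_k$ does not depend on $k$. Thus on $\Gamma$

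$$
G=G_+\,z^K\,G_-,\qquad G_+=Y_+^{-1},\quad G_-=z^{-K}Y_- .
$$

The factors are holomorphic and invertible on their sides of $\Gamma$, including at infinity and up to the boundary away from the points $a_k$. Near $a_k$, (1) gives, for some $\varepsilon>0$,

$$
G_+,\ G_-^{-1}=O\big(|z-a_k|^{\varepsilon-1/p}\big),\qquad
G_+^{-1},\ G_-=O\big(|z-a_k|^{\varepsilon-1/q}\big).
$$

So the first two lie in the Smirnov classes of exponent $p$, and the last two in those of exponent $q$. This is a factorization in $L^p(\Gamma)$, and its partial indices are $\kappa_1,\dots,\kappa_n$.
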